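# Smallest eigenvalues of graphs of bounded degree, and the role of triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Wang proved that the smallest eigenvalues of 3-colorable graphs are dense in $(-\infty,-\lambda^*)$, where $\lambda^*\approx2.01980$. We prove that for every $\Delta\ge3$, the smallest eigenvalues of 3-colorable graphs of maximum degree at most $\Delta$ are dense in $[-\Delta,-\lambda^*]$. This interval is best possible. In the critical range next to $-\lambda^*$, accuracy $\varepsilon$ is attained by subcubic outerplanar graphs with $O(\log(1/\varepsilon))$ vertices. More generally, for every graph $H$ with an edge and every $3\le\Delta\le\infty$, we determine all limit points below $-2$ of the smallest eigenvalues of $H$-colorable graphs of maximum degree at most $\Delta$. We also solve the corresponding forbidden subgraph problem.

## 1. Introduction

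Graphs are finite and simple. For a graph or signed graph $G$ with adjacency matrix $A_G$, write
$$\mu(G)=-\lambda_{\min}(A_G).$$
By interlacing, $\mu$ does not increase when we pass to an induced subgraph. Also, $\mu(G)$ is at most the maximum degree of $G$.

For $k\ge2$, let $\beta_k$ be the positive root of $\beta^{k+1}=1+\beta+\dots+\beta^{k-1}$, and put $\alpha_k=\beta_k^{1/2}+\beta_k^{-1/2}$. These numbers increase from
$$\lambda^*=\alpha_2\approx2.01980\qquad\text{to the limit}\qquad\lambda'=\sqrt{2+\sqrt5}\approx2.05817.$$

Let $\mathcal C$ be a class of graphs or signed graphs closed under taking induced subgraphs. Call $\mathcal C$ *finitely characterized at $\lambda$* if there is a finite $\mathcal F\subseteq\mathcal C$ such that $G\in\mathcal C$ satisfies $\mu(G)\le\lambda$ exactly when it has no induced subgraph in $\mathcal F$. As in [9], a signed graph is *$p$-colorable* if it has a vertex coloring with $p$ colors in which negative edges are monochromatic and positive edges are not.

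### Previous results

* Hoffman [5] and Shearer [10] showed that the limit points above $2$ of the spectral radii of graphs form the set $\{\alpha_k:k\ge2\}\cup[\lambda',\infty)$. Equivalently, these are the limit points above $2$ of $\mu$ on bipartite graphs. Jiang and Polyanskii [7] solved the corresponding forbidden subgraph problem.
* Doob [4] conjectured that the $\alpha_k$ are the only limit points of $\mu$ in $(2,\lambda')$ for arbitrary graphs. Jiang and Polyanskii refuted this: the limit points above $2$ form the interval $[\lambda^*,\infty)$ [8, Corollary 1.4]. They also proved that the class of all signed graphs is finitely characterized at $\lambda$ if and only if $\lambda<\lambda^*$ [8, Theorem 1.5].
* Jiang and Wang [9] proved that the values of $\mu$ on 3-colorable graphs are dense in $[\lambda^*,\infty)$. They deduced that for $p\ge3$, the class of $p$-colorable signed graphs is finitely characterized at $\lambda$ if and only if $\lambda<\lambda^*$. Their graphs have degrees up to $6$ in the range $(\lambda^*,\lambda')$. Above $\lambda'$ they use Shearer's caterpillars, whose maximum degree is of order $\mu^2$.
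* Alon and Wei [2, Lemma 3.1] proved that the spectral radii of graphs of maximum degree at most $\Delta$ are dense in $[2\sqrt{\Delta-1},\Delta]$.

### New results

Our first theorem strengthens the density theorem of Jiang and Wang to the optimal maximum degree.

**Theorem 1.**

(a) *There is an absolute constant $C$ with the following property. For every $x\in[\lambda^*,\lambda']$ and $0<\varepsilon<1/2$, some connected graph $G$ with at most $C\log(1/\varepsilon)$ vertices satisfies $|\mu(G)-x|<\varepsilon$. This graph has maximum degree at most $3$, and its cycles are pairwise disjoint triangles.*

(b) *For every integer $\Delta\ge3$, the values of $\mu$ on trees of maximum degree at most $\Delta$ are dense in $[\lambda',2\sqrt{\Delta-1}]$.*

(c) *For every $\lambda\ge\lambda^*$ and $\varepsilon>0$, some 3-colorable graph of maximum degree at most $\lfloor\lambda\rfloor+1$ has its smallest eigenvalue in $(-\lambda-\varepsilon,-\lambda)$.*

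The degree bound in (c) is best possible for every $\lambda$, even without the coloring condition. The size bound in (a) is best possible among planar graphs, up to the value of $C$, because there are only $2^{O(n)}$ unlabeled planar graphs with at most $n$ vertices [11]. The graphs in (a) cannot be required to be cubic: by Yu [12], no cubic graph has $\mu\in(2,2.039)$.

Our second theorem determines what happens under every homomorphism constraint. For a graph $F$ with root $v$, let $F^{(n)}$ be obtained by attaching a pendant path with $n$ new vertices at $v$. Put
$$\mu_\infty(F)=\lim_{n\to\infty}\mu(F^{(n)}).$$
Start with a pentagon $v\,a\,a'\,b'\,b$ rooted at $v$. Form $Q_{ij}$ by attaching pendant paths with $i$ and $j$ new vertices at $a'$ and $b'$. Form $Q_*$ by instead joining $a'$ to $b'$ by a path with three new vertices. Define
$$\Gamma=\{\mu_\infty(F):F=Q_{00},\,Q_{10},\,Q_{11},\,Q_{20},\,Q_*,\,Q_{30}\}.$$
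These six numbers are approximately $2.0271$, $2.0369$, $2.0382$, $2.0470$, $2.0544$ and $2.0547$. The proofs do not use these approximations.

**Theorem 2.** *Let $H$ be a graph with at least one edge, and let $\Delta\in\{3,4,\dots\}\cup\{\infty\}$. Let $\mathcal C(H,\Delta)$ be the class of graphs of maximum degree at most $\Delta$ that admit a homomorphism to $H$. The set of limit points of $\{\mu(G):G\in\mathcal C(H,\Delta)\}$ in $(2,\infty)$ is*
$$
L(H,\Delta)=\begin{cases}
[\lambda^*,\Delta]&\text{if $H$ contains a triangle},\\
\{\alpha_k:k\ge2\}\cup\Gamma\cup[\lambda',\Delta]&\text{if $H$ contains a 5-cycle but no triangle},\\
\{\alpha_k:k\ge2\}\cup[\lambda',\Delta]&\text{otherwise}.
\end{cases}
$$
*Here $[t,\infty]$ means $[t,\infty)$. Moreover, $\mathcal C(H,\Delta)$ is finitely characterized at $\lambda$ if and only if $\lambda\notin L(H,\Delta)\setminus\{\Delta\}$.*

The results listed above settle the cases in which $\Delta=\infty$ and $H$ is bipartite or contains a triangle. Our proof also shows that Doob's conjecture holds for triangle-free graphs apart from the exceptions in $\Gamma$ (Proposition 11).

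The forbidden subgraph theorem of [9] extends to every degree bound.

**Corollary 3.** *Let $3\le\Delta\le\infty$. The class of $p$-colorable signed graphs of maximum degree at most $\Delta$ fails to be finitely characterized at $\lambda$ exactly when*

* $\lambda\in[\lambda^*,\Delta)$, *if $p\ge3$;*
* $\lambda\in\{\alpha_k:k\ge2\}\cup[\lambda',\Delta)$, *if $p\in\{1,2\}$.*

Finally, the graphs in Theorem 1(a) need unboundedly many triangles.

**Proposition 4.** *For every $t$, the values of $\mu$ on graphs with at most $t$ triangles have only countably many limit points in $(2,\lambda')$.*

The idea of attaching a line graph to a small fixed graph comes from [8, 9], where line graphs of caterpillars are used. We use line graphs of branching trees. In a suitable coordinate the contributions of different branches add, which lets us tune the eigenvalue without raising the degree.

## 2. Preliminaries

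For $x\ge2$, let $y=y(x)\in(0,1]$ satisfy $x=y+1/y$. Define
$$\pi_0=0,\qquad\pi_{k+1}=\frac1{x-\pi_k}.$$
Then $\pi_k$ increases to $y$ as $k\to\infty$. Both $y$ and $\pi_k$ ($k\ge1$) are decreasing functions of $x$.

For $x>2$, induction gives $\pi_k=y(1-y^{2k})/(1-y^{2k+2})$. With $\beta=y^{-2}$, the equation $\pi_1+\pi_k=1/y$ becomes $\beta^{k+1}(\beta-1)=\beta^k-1$. Hence for $k\ge2$,
$$\pi_1+\pi_k\le1/y\iff x\ge\alpha_k,\tag{1}$$
with equality exactly at $x=\alpha_k$.

To *eliminate* a set of vertices means to take the Schur complement of the corresponding positive definite block of a symmetric matrix. The original matrix is positive (semi)definite if and only if the resulting matrix is.

If $xI+A_{G-v}\succ0$, then eliminating $G-v$ from $xI+A_G$ leaves a number $\sigma(G,v)$, the *pivot* at $v$. Suppose that a rooted graph with positive pivot $\sigma$ is attached to a vertex $w$ by one edge from its root. Eliminating that graph subtracts $1/\sigma$ from the diagonal entry at $w$. In particular, a pendant path with $k$ vertices subtracts $\pi_k$.

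Let $E_{vv}$ be the matrix whose only nonzero entry is a $1$ in position $(v,v)$. The matrix $xI+A_G-\sigma(G,v)E_{vv}$ is positive semidefinite and singular. Weyl's inequality therefore gives
$$|\mu(G)-x|\le|\sigma(G,v)|.\tag{2}$$

We also need a deletion estimate, valid for signed graphs. If $z$ is a unit eigenvector of $G$ for $-\mu(G)$, then
$$\mu(G-w)\ge(1-2z_w^2)\,\mu(G).\tag{3}$$
Indeed, the restriction $z'$ of $z$ to $G-w$ has norm at most $1$ and satisfies $z'^{\mathsf T}A_{G-w}z'=-(1-2z_w^2)\mu(G)$.

**Lemma 5.** *Let $\mathcal C$ be closed under taking induced subgraphs, and let $\lambda\ge0$. Then $\mathcal C$ is finitely characterized at $\lambda$ if and only if, for some $\varepsilon>0$, no $G\in\mathcal C$ has $\mu(G)\in(\lambda,\lambda+\varepsilon)$.*

*Proof.* If $\mathcal F$ is a finite characterization, then every $G\in\mathcal C$ with $\mu(G)>\lambda$ satisfies $\mu(G)\ge\min_{F\in\mathcal F}\mu(F)>\lambda$.

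Conversely, suppose that such an $\varepsilon$ exists. Let $F\in\mathcal C$ be minimal with $\mu(F)>\lambda$, and let $n\ge2$ be its order. Applying (3) at a vertex with $z_w^2\le1/n$ gives $\lambda\ge(1-2/n)(\lambda+\varepsilon)$. This bounds $n$. ∎

## 3. Subcubic graphs: proof of Theorem 1(a)

In this section $x\in[\lambda^*,35/17]$, an interval containing $[\lambda^*,\lambda']$. Put $\delta=x-2$, and for $m\ge0$ define
$$\phi(m)=\Big(\delta+\frac1{1+m}\Big)^{-1},\qquad\psi=\phi\circ\phi.$$
Both functions are increasing and concave in $m$, and decreasing in $x$. Moreover,
$$\tfrac12<\phi(0)<1,\qquad0<\phi'(m)\le(1+\delta)^{-2}.\tag{4}$$
The number $q=y/(1-y)$ satisfies $\delta=1/q-1/(q+1)$, so $\phi(q)=q$. Since $1/56<\delta<1/12$, we have $3<q<7$.

### The graphs

Call a rooted tree *admissible* if every vertex has at most two children, and every vertex with two children is the only child of some vertex. In particular, the root has at most one child. The empty tree is also admissible.

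For an admissible tree $T$, let $\widehat T$ be obtained by joining every pair of siblings. This graph has maximum degree at most $3$, its root has degree at most $1$, and its cycles are pairwise disjoint triangles.

Define $m(\emptyset)=0$ and
$$m(T)=\phi\Big(\sum_i m(T_i)\Big),$$
where the $T_i$ are the subtrees at the children of the root. The definitions of $m(T)$ and $\widehat T$ make sense for every rooted tree.

**Lemma 6.** *For every nonempty rooted tree $T$, the matrix $xI+A_{\widehat T}$ is positive definite, and its pivot at the root is $1+1/m(T)$.*

*Proof.* Put $s=\sum_i m(T_i)$, and eliminate all vertices at depth at least two. By induction, the remaining block on the children of the root is $B=J+\operatorname{diag}(1/m(T_i))$, where $J$ is the all-ones matrix. This block is positive definite, and $\mathbf1^{\mathsf T}B^{-1}\mathbf1=s/(1+s)$. The pivot at the root is therefore
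$$x-\frac s{1+s}=1+\delta+\frac1{1+s}=1+\frac1{m(T)}.$$
The same formula holds for a single vertex, where $s=0$. ∎

For a nonempty admissible $T$, form $G_k(T)$ by attaching two pendant paths, with $1$ and $k$ new vertices, at the root $v$ of $\widehat T$. This graph has the structure required in Theorem 1(a). By Lemma 6,
$$\sigma(G_k(T),v)=\frac1{m(T)}-(\pi_1+\pi_k-1).\tag{5}$$
We use $k=2$ on $I_2=[\lambda^*,51/25]$ and $k=3$ on $I_3=[51/25,35/17]$. Our goal is to make $m(T)$ close to
$$\tau=\frac1{\pi_1+\pi_k-1}.$$

**Lemma 7.** *Let $k\in\{2,3\}$, $x\in I_k$ and $b=\max(\tau,q+1)$. Then $q\le\tau\le b<8$, and $\psi(2m)>m$ for all $m\in[0,b]$.*

*Proof.* The function $\psi(2m)-m$ is concave and positive at $0$. So if it is positive at $m_0$, it is positive on $[0,m_0]$.

We first check $m_0=q+1$. Since $\delta=1/(q(q+1))$,
$$\phi(2q+2)>q+2\iff q^3>6q+6,\qquad\phi(q+2)>q+1\iff q>3.$$
Both conditions hold for $q>3$. Thus $\psi(2q+2)>q+1$.

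At $x=51/25$ we have
$$\pi_1+\pi_2-1=\frac{25}{51}+\frac{1275}{1976}-1>\frac2{15},\qquad\frac1{\psi(15)}=\frac1{25}+\frac{41}{441}<\frac2{15}.$$
By monotonicity in $x$, we get $0<\tau<15/2<\psi(15)$ throughout $I_2$.

At $x=35/17$ we have
$$\pi_1+\pi_3-1=\frac{17}{35}+\frac{15912}{22645}-1>\frac3{16},\qquad\frac1{\psi(32/3)}=\frac1{17}+\frac{86}{681}<\frac3{16}.$$
Hence $0<\tau<16/3<\psi(32/3)$ throughout $I_3$.

It remains to show that $\tau\ge q$. As $1/q=1/y-1$, this is equivalent to $x\ge\alpha_k$ by (1). For $k=2$ this holds by definition. For $k=3$, note that at $x=51/25$ we have $\pi_1+\pi_3<0.491+0.717<1.22<1/y$, so $\alpha_3<51/25$. ∎

### Approximating the target

For admissible trees $S$ and $T$, form $S*T$ as follows. Take a new root with a single new child, and make the roots of $S$ and $T$, when present, the children of that child. The result is admissible, and
$$m(S*T)=\psi\big(m(S)+m(T)\big).$$

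Let $U_0=\emptyset$ and $U_{j+1}=U_j*U_j$. The sequence $m(U_j)$ is increasing. It eventually exceeds $b$, since otherwise its limit would be a solution of $\psi(2m)=m$ in $[0,b]$, contrary to Lemma 7.

Both $m(U_j)$ and $b$ are continuous in $x$ on each of the compact intervals $I_2$ and $I_3$. Hence a single index $D$ gives $m(U_D)>b$ on both intervals. The order $N$ of $U_D$ is an absolute constant.

Build $U_D$ one vertex at a time, adding parents before their children. This gives admissible trees $S_0=\emptyset,S_1,\dots,S_N=U_D$. By (4),
$$0<m(S_{i+1})-m(S_i)<1\le b-q.$$
Therefore the intervals $m(S_i)+[q,b]$ cover $[q,2b]$. Since $\psi(q)=q$ and $\psi(2b)>b$, every $t\in[q,b]$ can be written as
$$t=\psi\big(m(S_i)+t'\big)\qquad\text{with }0\le i\le N\text{ and }t'\in[q,b].\tag{6}$$

By (4), $\psi$ is Lipschitz with constant $\theta=(\lambda^*-1)^{-4}<1$. We claim that for every $t\in[q,b]$ and $n\ge0$, some admissible $T$ with at most $n(N+2)$ vertices satisfies
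$$|m(T)-t|\le8\theta^n.$$
For $n=0$, take $T=\emptyset$. For the inductive step, write $t$ as in (6), take the tree $T'$ obtained for $t'$, and put $T=S_i*T'$.

Apply the claim with $t=\tau$ and $n\ge1$. Then $T$ is nonempty, so $m(T)>1/2$. Also $\tau>3$. By (2) and (5),
$$|\mu(G_k(T))-x|\le\frac{|m(T)-\tau|}{m(T)\,\tau}\le8\theta^n.$$
The graph $G_k(T)$ has at most $n(N+2)+4$ vertices. This proves Theorem 1(a). ∎

## 4. Trees: proof of Theorem 1(b) and (c)

Fix $x\in(\lambda',2\sqrt{\Delta-1})$. If $x<5/2$, we may and do assume that $\Delta=3$, since $5/2<2\sqrt2$.

A *branch* is a rooted tree $T$ with $xI+A_T\succ0$ in which every vertex has at most $\Delta-1$ children. Its *value* is the reciprocal of its pivot at the root. The empty tree is a branch of value $0$. If $\Delta-1$ branches have total value $s<x$, then placing them below a new root gives a branch of value $1/(x-s)$. This recursion is standard; Dong and Zhang [3] use it to study exactly attained spectral radii.

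Joining the roots of two copies of a branch of value $r>0$ gives a tree of maximum degree at most $\Delta$, with pivot $1/r-r$ at either root. By (2), it suffices to find branch values arbitrarily close to $1$.

Call a sum of $\Delta-2$ branch values a *digit*. We will construct digits $s_i$ and positive numbers $t_i$ with
$$t_0=1,\qquad t_{i+1}=x-\frac1{t_i}-s_i.\tag{7}$$
Given such sequences and an integer $n\ge1$, put $r_n=0$, and put $r_i=1/(x-s_i-r_{i+1})$ for $0\le i<n$. By downward induction, each $r_i$ is a branch value and $r_i<t_i$. The errors $e_i=t_i-r_i>0$ satisfy
$$e_i=t_ir_ie_{i+1}.\tag{8}$$
We must show that $e_0$ can be made arbitrarily small by the choice of $n$.

### Case 1: $y+1/x\le1$

Put $c=(x-2)/(\Delta-2)$. Since $2<x<\Delta$, we have $0<c<1$. On $[0,c]$ consider the convex function
$$g(u)=\frac1{x-(\Delta-1)u}-u.$$
The denominator is at least $2-c$, and $g$ is positive because $x^2<4(\Delta-1)$. At the endpoints,
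$$g(0)=\frac1x\le1-y,\qquad g(c)=\frac{(1-c)^2}{2-c}\le\frac{1-c}2.$$
If $x\ge5/2$, then $(1-c)/2\le1/2\le1-y$. Otherwise $\Delta=3$, and $(1-c)/2=(3-x)/2\le1/x\le1-y$. Thus $0<g\le1-y$ on $[0,c]$.

Start with $u_0=0$, and put $u_{j+1}=u_j+g(u_j)$ as long as $u_j<c$. These numbers are branch values, and after finitely many steps one of them is at least $c$.

We can pass from $(\Delta-2)u_j$ to $(\Delta-2)u_{j+1}$ by changing one summand at a time. This gives digits that increase from $0$ to at least $x-2$, in steps of size at most $1-y$. The translates of $[y,1]$ by these digits cover $[y,x-1]$.

The map $t\mapsto x-1/t$ sends $[y,1]$ onto $[y,x-1]$. We can therefore satisfy (7) with all $t_i\in[y,1]$. Then (8) gives $e_i\le(1-e_i)e_{i+1}$, that is, $1/e_i\ge1+1/e_{i+1}$. Hence $e_0\le1/n$.

### Case 2: $y+1/x>1$

Here we use a greedy caterpillar, as in Shearer's construction [10]. Put $s=1/x$ and $b=y+s$. Both $0$ and $s$ are digits. The inequality $x>\lambda'$ is equivalent to $s<\sqrt{x^2-4}=1/y-y$. Also $s<y$. Thus
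$$1<b<\min(2y,1/y).$$

Put $u^*=x-1/b$. Since $yb>1/2$, we have $u^*-y=s/(yb)<2s$, so $u^*<b+s$.

Given $t_i\in[y,b]$, let $u_i=x-1/t_i\in[y,u^*]$. Choose $s_i=0$ if $u_i\le b$, and $s_i=s$ otherwise. Then $t_{i+1}=u_i-s_i$ again lies in $[y,b]$. This defines (7).

Let $P_n=\prod_{i<n}t_i^2$. By (8), $e_0\le bP_n$, so it suffices to show that $\liminf P_n=0$.

Suppose first that $s_i=0$ for all large $i$. Under iteration of $t\mapsto x-1/t$, every point of $(y,1/y)$ increases to $1/y>b$. So $t_i=y<1$ for all large $i$, and $P_n\to0$.

Now suppose that $s_i=s$ infinitely often. Put
$$h(t)=(t-y)(1/y-t)=xt-t^2-1.$$
Then $h(u_i)=h(t_i)/t_i^2$. For $u\in[b,u^*]$ we have $h(u-s)\ge0$ and
$$h(u)-h(u-s)=s(x+s-2u)\ge s(x+s-2u^*)=\frac sb(2y-b)\Big(\frac1y-b\Big)>0.$$
So there are constants $\eta>0$ and $\kappa<1$ such that $h(u)\ge\eta$ and $h(u-s)\le\kappa h(u)$ on $[b,u^*]$.

Consider $Z_i=P_ih(t_i)=P_{i+1}h(u_i)$. If $s_i=0$, then $Z_{i+1}=Z_i$. If $s_i=s$, then $Z_{i+1}\le\kappa Z_i$. Thus $Z_i\to0$. Along the indices with $s_i=s$, we get $P_{i+1}\le Z_i/\eta\to0$. This proves (b).

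### Proof of (c)

The bipartite double cover of a graph $G$ has the same maximum degree as $G$, and its value of $\mu$ is the spectral radius of $G$. Combining (b) with the result of Alon and Wei quoted in the introduction gives:
$$\text{the values of $\mu$ on bipartite graphs of maximum degree at most $\Delta$ are dense in }[\lambda',\Delta].\tag{9}$$
The graphs in (a) are 3-colorable and subcubic. So the values of $\mu$ on 3-colorable graphs of maximum degree at most $\Delta$ are dense in $[\lambda^*,\Delta]$. Taking $\Delta=\lfloor\lambda\rfloor+1$ proves (c). ∎

## 5. Triangle-free graphs

For a graph $F$ with root $v$ and for $x\ge2$, put
$$M_F(x)=xI+A_F-yE_{vv}.$$
Eliminating the pendant path shows that $\mu(F^{(n)})\le x$ if and only if $xI+A_F-\pi_nE_{vv}\succeq0$. Letting $n\to\infty$ gives the criterion of Acharya and Jiang [1]:
$$\mu_\infty(F)\le x\iff M_F(x)\succeq0.$$
The least eigenvalue of $M_F(x)$ is continuous and strictly increasing in $x$. So for $x>2$, it is positive exactly when $\mu_\infty(F)<x$, and zero exactly when $\mu_\infty(F)=x$.

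For $k\ge1$, let $Y_k$ consist of a root with two pendant paths, having $1$ and $k$ vertices. The criterion and (1) give $\mu_\infty(Y_1)=2$ and $\mu_\infty(Y_k)=\alpha_k$ for $k\ge2$. A *head* is one of the rooted graphs
$$Y_k\ (k\ge1),\quad Q_{00},\quad Q_{10},\quad Q_{20},\quad Q_{30},\quad Q_{11},\quad Q_*.$$

The quadratic form of $M_{Q_{00}}(2)$ takes the value $-5$ on the vector $(5,-3,1,1,-3)$, listed around the pentagon starting at $v$. Hence all elements of $\Gamma$ exceed $2$.

**Lemma 8.** *Let $F$ be a connected triangle-free graph whose root $v$ has degree at least $2$. Then $\mu_\infty(F)<\lambda'$ if and only if $F$ is a head.*

*Proof.* Set $x=\lambda'$. Then $y^2=(\sqrt5-1)/2$ and $x-1/x=2y$. Numerically, $y\approx0.78615$ and $1/x\approx0.48587$. We must decide when $M_F(x)\succ0$. Suppose that this holds.

The diagonal entry at $v$ is $1/y<3/x$, and the neighbors of $v$ are pairwise nonadjacent. So $v$ has exactly two neighbors, $a$ and $b$.

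Eliminating $v$ leaves the block $xI-yJ$ on $\{a,b\}$. This block is positive definite, with inverse $x^{-1}I+yJ$. Let $W=F-\{v,a,b\}$, and let $\mathbf a$ and $\mathbf b$ be the indicator vectors of the neighborhoods of $a$ and $b$ in $W$. Then $M_F(x)\succ0$ is equivalent to
$$S:=xI+A_W-\frac1x(\mathbf a\mathbf a^{\mathsf T}+\mathbf b\mathbf b^{\mathsf T})-y(\mathbf a+\mathbf b)(\mathbf a+\mathbf b)^{\mathsf T}\succ0.$$

The principal minors of $S$ of orders one and two give the following restrictions.

* A common neighbor of $a$ and $b$ in $W$ would have diagonal entry $x-2/x-4y<0$. So there is none, and each neighbor of $a$ or $b$ in $W$ has diagonal entry $x-1/x-y=y$.
* Two neighbors of $a$ in $W$ would have off-diagonal entry $-1/x-y$. So $a$ has at most one neighbor $a'$ in $W$. Likewise $b$ has at most one neighbor $b'$ in $W$.
* If $a'$ and $b'$ both exist, then they are adjacent. Otherwise their off-diagonal entry would be $-y$, and their minor would vanish.

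We also use the following observation.

> If $K$ is connected and triangle-free, and $xI+A_K-y^{-1}E_{uu}\succ0$, then $K$ is a path with end $u$.

Indeed, the diagonal entry at $u$ is $y<2/x$, so $u$ has at most one neighbor $u'$. Eliminating $u$ gives a matrix of the same form for $(K-u,u')$, and we use induction.

If neither $a'$ nor $b'$ exists, then $F=Y_1$. If exactly one exists, the observation applies to $W$, and $F=Y_k$ for some $k\ge2$.

Suppose that both exist. Then $S$ agrees with $xI+A_W$, except that its block on $\{a',b'\}$ is
$$\begin{pmatrix}y&1-y\\1-y&y\end{pmatrix}.$$
Apply the observation to the component of $a'$ in $W-b'$, and to the component of $b'$ in $W-a'$. It shows that each component of $W-\{a',b'\}$ is a path. It also shows that each of $a'$ and $b'$ has at most one neighbor in these paths, and that this neighbor is an end vertex. Since $F$ is triangle-free, $W$ is a path or a cycle of length at least $4$, containing the edge $a'b'$.

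*If $W$ is a path*, then $F=Q_{ij}$, and we may assume $i\ge j$. Eliminating the pendant paths shows that $S\succ0$ if and only if
$$(y-\pi_i)(y-\pi_j)>(1-y)^2\approx0.04573.\tag{10}$$
To five decimal places, the values of $y-\pi_i$ for $i=0,\dots,4$ are
$$0.78615,\quad0.30028,\quad0.15014,\quad0.08300,\quad0.04815.$$
The left side of (10) exceeds $0.06$ for $(i,j)=(3,0)$ and $(1,1)$. It is less than $0.0452$ for $(4,0)$ and $(2,1)$. By monotonicity, (10) holds exactly for $(0,0)$, $(1,0)$, $(2,0)$, $(3,0)$ and $(1,1)$.

*If $W$ is a cycle*, there are three possibilities.

* If its length is at least $6$, then $F$ contains an induced $Q_{21}$ with the same root. This was just excluded.
* If its length is $4$, the alternating $\pm1$ vector gives the quadratic form of $S$ the value $2x+4y-8<0$.
* If its length is $5$, then $F=Q_*$. Eliminating the three vertices of $W-\{a',b'\}$ leaves a matrix with eigenvectors $(1,1)$ and $(1,-1)$. Its eigenvalues are $1-(x-2/x)^{-1}$ and $2y-1-1/x$. Both are positive, since $x-2/x=2y-1/x>1.08$. So $S\succ0$.

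These computations also show that each of the six heads containing a pentagon has $\mu_\infty<\lambda'$. The same is true of the $Y_k$, as noted above. ∎

We next pass to large finite graphs, using the path extension idea of [8].

**Lemma 9.** *Let $2<x_1<\lambda'$, and let $\mathcal K$ be the finite set of heads with $\mu_\infty\le x_1$. Every sufficiently large connected triangle-free graph $G$ with $\mu(G)\le x_1$ is one of the following:*

* *a path or a cycle;*
* *$F^{(n)}$, with $F\in\mathcal K$;*
* *the graph $D_n(F,F')$ obtained from disjoint copies of $F,F'\in\mathcal K$ by joining their roots by a path with $n$ interior vertices.*

*Proof.* The set $\mathcal K$ is finite because $\alpha_k\to\lambda'$. Since $\mu(K_{1,5})=\sqrt5>\lambda'$, the graph $G$ has maximum degree at most $4$.

Let $h$ be the largest order of a member of $\mathcal K$, and put $R=3h$. There are finitely many rooted graphs $K$ with at most $4^{R+1}$ vertices. Choose $\ell$ such that, for each of them, $\mu(K^{(\ell)})\le x_1$ implies $\mu_\infty(K)\le x_1$.

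We may assume that $G$ has a vertex $u$ of degree at least $3$. As $G$ is large and has bounded degree, there is a shortest path $u=w_0,w_1,\dots,w_{R+\ell+1}$. Let $K$ be induced by $w_{R+1}$ together with the ball of radius $R$ around $u$, and root it at $w_{R+1}$. Then $G$ contains an induced $K^{(\ell)}$, so $\mu_\infty(K)\le x_1$.

Attach an infinite path to the root of $K$, and follow it inward until the first vertex $v$ of degree at least $3$. This presents the same infinite graph as a finite connected graph $F$ with an infinite path attached at $v$. The graph $F$ contains $u$, its root $v$ has degree at least $2$ in $F$, and $\mu_\infty(F)=\mu_\infty(K)$. By Lemma 8, $F\in\mathcal K$.

The vertices of $F$ and the first $h$ vertices of its infinite path are at distance less than $R$ from $u$. They therefore have the same neighbors in $G$ as in the infinite graph. We have proved:

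> Every vertex of $G$ of degree at least $3$ lies in an induced copy of some $F\in\mathcal K$. Exactly one edge leaves this copy. That edge starts at the root and leads to a path of at least $h$ vertices of degree $2$.

Take such a copy $F$, and follow the path to its first vertex $u'$ of degree different from $2$. Since only one edge leaves $F$, we have $u'\notin F$. If $u'$ is a leaf, then $G=F^{(n)}$.

Otherwise $u'$ lies in such a copy $F'$. As $F'$ has at most $h$ vertices, some interior vertex of the path lies outside $F'$. Walking from there to $u'$, we enter $F'$ at its root. This root has degree $3$ in $G$, so it is $u'$. Thus $G=D_n(F,F')$. ∎

**Lemma 10.** *For heads $F$ and $F'$,*
$$\lim_{n\to\infty}\mu(D_n(F,F'))=\max\big(\mu_\infty(F),\mu_\infty(F')\big).$$
*If $F\ne Y_1$, then $\mu(D_n(F,F))>\mu_\infty(F)$ for all $n$.*

*Proof.* Let $z$ be a unit eigenvector for the least eigenvalue of $D_n(F,F')$. Some vertex $w$ in the middle third of the joining path has $z_w^2=O(1/n)$. By (3) and interlacing, deleting $w$ changes $\mu$ by $O(1/n)$. What remains is a disjoint union of $F^{(i)}$ and $F'^{(j)}$, with $i,j\to\infty$. This proves the limit formula.

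For the second statement, we first check that $\mu(F-v)\le2$ for every head $F$ with root $v$. The graph $F-v$ is a union of paths, or an induced subgraph of $Q_{30}-v$ or of $Q_*-v$. At $x=2$, the pivot of $Q_{30}-v$ at $a'$ is $2-\frac12-\frac23-\frac34>0$. For $Q_*-v$, eliminating all vertices other than $a'$ and $b'$ leaves $\frac34J\succeq0$.

Now let $F\ne Y_1$ and $x=\mu_\infty(F)>2$. Then $xI+A_{F-v}\succ0$ and $M_F(x)$ is singular, so $\sigma(F,v)=y$.

In $D_n(F,F)$, eliminate the first copy of $F$, and then the interior vertices of the joining path in order. Each of these interior vertices has pivot $x-1/y=y$. Finally eliminate the nonroot vertices of the second copy. The pivot at its root is $y-1/y<0$. Hence $\mu(D_n(F,F))>x$. ∎

**Proposition 11.** *The limit points in $(2,\lambda')$ of $\mu$ on triangle-free graphs are exactly the elements of $\{\alpha_k:k\ge2\}\cup\Gamma$. For graphs with no triangle and no 5-cycle, they are exactly the $\alpha_k$.*

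*Each $\alpha_k$ is approached strictly from above by subcubic trees. Each element of $\Gamma$ is approached strictly from above by subcubic graphs that admit a homomorphism to $C_5$.*

*Proof.* Suppose that triangle-free graphs $G_n$ have distinct values $\mu(G_n)\to x\in(2,\lambda')$. Passing to components, we may assume that they are connected. Their orders tend to infinity.

Apply Lemma 9 with some $x_1\in(x,\lambda')$, and pass to a subsequence on which the type of graph and its heads are fixed. Paths and cycles have $\mu\le2$. So the definition of $\mu_\infty$ and Lemma 10 give $x=\mu_\infty(F)$ for a head $F\ne Y_1$ contained in $G_n$. If the $G_n$ have no 5-cycle, then $F$ is some $Y_k$.

Conversely, apply Lemma 10 to the subcubic graphs $D_n(F,F)$. They are trees when $F=Y_k$. Otherwise each block is an edge, a pentagon, or two pentagons sharing an edge. Each such block maps homomorphically to $C_5$. Since $C_5$ is vertex-transitive, so does the whole graph. ∎

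## 6. The remaining proofs

**Proof of Theorem 2.** No limit point exceeds $\Delta$. Since $H$ has an edge, every bipartite graph maps to $H$. By (9), every point of $[\lambda',\Delta]$ is a limit point, and every point of $[\lambda',\Delta)$ is approached strictly from above. For $\Delta=\infty$, apply (9) with all finite degree bounds.

It remains to consider $(2,\lambda')$.

* Suppose that $H$ contains a triangle. The graphs of Theorem 1(a) belong to $\mathcal C(H,\Delta)$, so every point of $[\lambda^*,\lambda')$ is approached strictly from above. There are no limit points in $(2,\lambda^*)$, by [8, Corollary 1.4].
* Suppose that $H$ contains a 5-cycle but no triangle. Every graph that maps to $H$ is triangle-free, and every graph that maps to $C_5$ maps to $H$. Proposition 11 applies.
* Otherwise, a graph that maps to $H$ has no triangle and no 5-cycle. All trees map to $H$, so Proposition 11 applies again.

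This determines $L(H,\Delta)$. It also shows that the numbers above $2$ that are approached strictly from above are exactly the elements of $L(H,\Delta)\setminus\{\Delta\}$.

Lemma 5 now gives the last assertion for $\lambda\ge\lambda^*$. For $\lambda<\lambda^*$, intersect the finite characterization of [8, Theorem 1.5] with $\mathcal C(H,\Delta)$, regarding graphs as all-positive signed graphs. ∎

**Proof of Corollary 3.** For $\lambda<\lambda^*$, restrict the characterization of [8, Theorem 1.5] to the class. For $\lambda\ge\Delta$, nothing needs to be forbidden.

If $p\ge3$, the class contains $\mathcal C(K_3,\Delta)$. By Theorem 2 and Lemma 5, it is not finitely characterized at any $\lambda\in[\lambda^*,\Delta)$.

If $p\le2$, every member is switching equivalent to an all-negative signed graph. Its value of $\mu$ is therefore the spectral radius of the underlying graph, which equals $\mu$ of the bipartite double cover. Conversely, making all edges of a bipartite graph negative gives a 1-colorable signed graph with the same $\mu$. So the class has the same set of values of $\mu$ as $\mathcal C(K_2,\Delta)$. Theorem 2 and Lemma 5 finish the proof. ∎

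**Proof of Proposition 4.** Let $G_n$ be connected graphs with at most $t$ triangles such that $\mu(G_n)\to x\in(2,\lambda')$. We may assume that $2<\mu(G_n)\le x_1$ for a fixed $x_1<\lambda'$.

The neighborhood of a vertex spans at most $t$ edges and has no independent set of size $5$. So all degrees are at most $t+4$. Deleting at most $t$ vertices leaves a bounded number of triangle-free components. By Lemma 9, each component has a bounded number of vertices of degree different from $2$. The same is therefore true of $G_n$.

Thus each $G_n$ is a subdivision of one of finitely many multigraphs, with loops allowed. Pass to a subsequence on which the multigraph is fixed, and on which the length of each subdivided edge is either constant or tends to infinity.

As in Lemma 10, use (3) to delete, in turn, a vertex from the middle third of each path whose length tends to infinity. This changes $\mu$ by $o(1)$. What remains is a fixed finite graph $K$ with pendant paths attached at a fixed list of vertices, and the lengths of these paths all tend to infinity.

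By interlacing, $x$ is the supremum of $\mu$ over all choices of these lengths. It is therefore determined by $K$ and the list of attachment vertices, for which there are only countably many possibilities. ∎

## References

[1] H. Acharya and Z. Jiang, *Beyond the classification theorem of Cameron, Goethals, Seidel, and Shult*, Combin. Probab. Comput. 35 (2026), 207–229.

[2] N. Alon and F. Wei, *The limit points of the top and bottom eigenvalues of regular graphs*, arXiv:2304.01281.

[3] F. Dong and R. Zhang, *Trees with prescribed maximum degree and spectral radius*, arXiv:2504.06617.

[4] M. Doob, *The limit points of eigenvalues of graphs*, Linear Algebra Appl. 114/115 (1989), 659–662.

[5] A. J. Hoffman, *On limit points of spectral radii of non-negative symmetric integral matrices*, in Graph Theory and Applications, Lecture Notes in Math. 303, Springer, 1972, 165–172.

[6] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed., Cambridge University Press, 2013. (For interlacing, Weyl's inequality and Schur complements.)

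[7] Z. Jiang and A. Polyanskii, *Forbidden subgraphs for graphs of bounded spectral radius, with applications to equiangular lines*, Israel J. Math. 236 (2020), 393–421.

[8] Z. Jiang and A. Polyanskii, *Forbidden induced subgraphs for graphs and signed graphs with eigenvalues bounded from below*, Forum Math. Sigma 13 (2025), e163.

[9] Z. Jiang and Z. Wang, *On the smallest eigenvalues of 3-colorable graphs*, arXiv:2505.03014.

[10] J. B. Shearer, *On the distribution of the maximum eigenvalue of graphs*, Linear Algebra Appl. 114/115 (1989), 17–20.

[11] G. Turán, *On the succinct representation of graphs*, Discrete Appl. Math. 8 (1984), 289–294.

[12] H. Yu, *On the limit points of the smallest eigenvalues of regular graphs*, arXiv:1105.5490.
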